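\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\bq}{\mathbf q}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\eps}{\epsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\title{Nonlinear stability of galloping detonation waves}
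\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that time-periodic, or ``galloping'', strong detonation waves of the
one-dimensional reactive Navier--Stokes equations with physical viscosity are
nonlinearly orbitally stable whenever they are spectrally stable in the sense
of Floquet. Neither the wave nor its oscillation need be small, and
perturbations are only required to be small in $H^1$. For the galloping waves
that bifurcate from a steady detonation at a Hopf point, we also decide the
spectral condition: it holds if the bifurcation is supercritical and fails if
it is subcritical. In a supercritical transition, therefore, the stability
lost by the steady wave passes to the galloping one. The proof adapts the
phase tracking and the treatment of the reaction source used by Lyng, Raoofi,
Texier and Zumbrun for steady waves. An entropy flux inequality and a
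compactness argument take the place of pointwise Green function bounds.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we carry the spectral approach to the stability of combustion
waves, developed for steady waves by Lyng, Raoofi, Texier and Zumbrun
\cite{LRTZ}, past the threshold at which a steady detonation becomes unstable
and begins to pulsate. For the reactive Navier--Stokes equations we
(i) reduce the nonlinear stability of a time-periodic detonation of any
amplitude to a condition on its Floquet exponents, and (ii) determine whether
this condition holds along the branch created in a Hopf bifurcation.

The existence of that branch is a theorem of Texier and Zumbrun \cite{TZ}. As
far as we know, its stability, spectral or nonlinear, has remained open.
Theorems \ref{main} and \ref{hopf} below address both questions.

\subsection{The model}
In Lagrangian coordinates, an ideal polytropic gas undergoing a one-step
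reaction is governed by
\begin{equation}\label{rNS}
\begin{aligned}
\tau_t-v_x&=0,\\
v_t+p_x&=(\mu v_x/\tau)_x,\\
E_t+(pv)_x&=(\kappa T_x/\tau+\mu vv_x/\tau)_x+qk\phi(T)z,\\
z_t&=(\nu z_x/\tau^2)_x-k\phi(T)z.
\end{aligned}
\end{equation}
Here $\tau$, $v$, $T$ and $z$ are specific volume, velocity, temperature and
mass fraction of reactant. We normalize the specific heat to one, so that
$E=T+v^2/2$ and $p=\Gamma T/\tau$, with $\Gamma=\gamma-1>0$. The constants
$\mu,\kappa,\nu,k$ are positive and $q\ge0$. The ignition function $\phi$ is
smooth, zero for $T\le T_i$ and positive for $T>T_i$. The sound speed is
$a=\sqrt{\gamma p/\tau}$.

Set $U=(\tau,v,E,z)$. In a frame moving with speed $s>0$, we write \eqref{rNS}
as
\begin{equation}\label{abs}
U_t=\cF(U).
\end{equation}

\begin{defi}
A \emph{galloping detonation} is a nonstationary solution $\bar U(x,t)$ of
\eqref{abs}, with $\bar\tau,\bar T$ bounded below by a positive constant and
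of period $P$ in $t$, such that for some $\theta>0$
\begin{equation}\label{decay}
|\partial_x^i\partial_t^j(\bar U-U_\pm)|\le Ce^{-\theta|x|},
\qquad x\gtrless0,\quad i+j\le3,
\end{equation}
where the constant end states satisfy
\begin{equation}\label{strong}
z_-=0,\quad z_+=1,\qquad T_+<T_i<T_-,\qquad a_+<s<a_-.
\end{equation}
A stationary solution with the same properties is a \emph{steady strong
detonation}.
\end{defi}

\subsection{Statement of the results}
Let $L(t)=\cF'(\bar U(\cdot,t))$, and put
\[
\T=\R/P\mathbb Z,\qquad \cH=L^2(\T;H^1(\R;\C^4)),\qquad
\Sigma=\{\Re\lambda\ge0,\ |\Im\lambda|\le\pi/P\}.
\]
We call $\lambda$ a \emph{Floquet exponent} if $(\lambda+\partial_t-L)W=0$ for
some nonzero $W\in\cH$. Exponents are defined modulo $2\pi i/P$. By
translation invariance in $x$ and $t$, the space
$\cN=\operatorname{span}\{\bar U_x,\bar U_t\}$ lies in the kernel of
$\partial_t-L$.

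\begin{defi}
A galloping detonation is \emph{spectrally stable} if
\begin{equation}\label{D}\tag{D}
\lambda\in\Sigma,\quad W\in\cH,\quad(\lambda+\partial_t-L)W\in\cN
\qquad\Longrightarrow\qquad W\in\cN.
\end{equation}
\end{defi}

In other words, zero is the only exponent in $\Sigma$, its eigenspace is
$\cN$, and it has no Jordan chain. Our first theorem says that nothing more is
needed for nonlinear stability.

\begin{theo}\label{main}
Let $\bar U$ be a galloping detonation satisfying \eqref{D}. If
$E_0=\|\tilde U_0-\bar U(\cdot,0)\|_{H^1}$ is sufficiently small, then the
solution $\tilde U$ of \eqref{abs} with data $\tilde U_0$ is global. There are
$C^1$ phases $X(t)$ and $\Theta(t)$, vanishing at $t=0$, such that
\[
W(x,t)=\tilde U(x+X(t),t)-\bar U(x,t+\Theta(t))
\]
satisfies
\begin{equation}\label{mainbd}
\sup_{t\ge0}\|W\|_{H^1}^2+\int_0^\infty
\big(\|W_x\|_{L^2}^2+\dot X^2+\dot\Theta^2\big)\,dt\le CE_0^2,
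\end{equation}
\begin{equation}\label{mainlim}
\lim_{t\to\infty}\big(\|W\|_{L^\infty}+|\dot X|+|\dot\Theta|\big)=0.
\end{equation}
\end{theo}

Next, let the coefficients of \eqref{rNS}, including $\phi$, depend smoothly on
a parameter $\eps$. Let $\bar U^\eps$ be a smooth family of steady strong
detonations, with speeds $s(\eps)$, such that all $(x,\eps)$-derivatives of
$\bar U^\eps-U_\pm^\eps$ decay exponentially at a uniform rate. Denote the
linearized operators by $L^\eps$; eigenfunctions are understood to lie in
$H^1$. We assume that $\eps=0$ is a Hopf point:
\begin{enumerate}
\item[(H1)] The eigenvalues of $L^0$ in $\Re\lambda\ge0$ are $0$ and
$\pm i\omega_0$, with $\omega_0>0$. The kernel is spanned by $\bar U^0_x$, and
$i\omega_0$ is algebraically simple, with eigenfunction $\varphi$.
\item[(H2)] The eigenvalue $\lambda_*(\eps)$ of $L^\eps$ that continues
$i\omega_0$ satisfies $\Re\lambda_*'(0)>0$.
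\end{enumerate}
Thus the steady wave is spectrally unstable for small $\eps>0$.

\begin{theo}\label{hopf}
Assume \textup{(H1)--(H2)}. There are smooth functions $\eps(r)$ and
$\omega(r)$, with $\eps(0)=0$ and $\omega(0)=\omega_0$, and for small $r>0$
there are galloping detonations
\[
\bar U_r=\bar U^{\eps(r)}+r\,\Re\big(e^{i\omega(r)t}\varphi\big)+O(r^2)
\]
of period $2\pi/\omega(r)$ at the parameter value $\eps(r)$. For $r$
sufficiently small the following hold.
\begin{enumerate}
\item[(i)] If $\eps'(r)>0$ (supercritical case), then $\bar U_r$ satisfies
\eqref{D}. It is therefore nonlinearly stable in the sense of
Theorem~\ref{main}.
\item[(ii)] If $\eps'(r)<0$ (subcritical case), then $\bar U_r$ has a positive
Floquet exponent, equal to $-r\eps'(r)\big(\Re\lambda_*'(0)+o(1)\big)$.
\end{enumerate}
\end{theo}

\subsection{Comments}
\emph{Steady detonations.} Spectral stability was shown to imply nonlinear
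stability in \cite{LRTZ} for artificial viscosity, and in \cite{TZ} for strong
detonations of \eqref{rNS}. See \cite{Z} for a survey.

\emph{Galloping detonations.} Pulsation is a classical feature of detonation
\cite{FD}. For the viscous equations, eigenvalues crossing the imaginary axis
were computed in \cite{BHLZ}, and limit cycles and period doubling were found
by direct simulation in \cite{RAP}. The existence statement in
Theorem~\ref{hopf} is due to \cite{TZ}; the new assertions are (i) and (ii).
We include a construction of the branch because we must differentiate it in
$r$ in strong norms. Theorem~\ref{main} is not tied to this branch, and
applies to any spectrally stable periodic wave, such as a period-doubled one.

\emph{Time-periodic shocks.} The closest earlier results concern nonreacting,
strictly parabolic conservation laws. In that setting Sandstede and Scheel
\cite{SS} proved exchange of spectral stability at a Hopf point, and Beck,
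Sandstede and Zumbrun \cite{BSZ} proved nonlinear stability of spectrally
stable time-periodic Lax shocks under algebraically localized perturbations.
Their analysis uses spatial dynamics and parabolic smoothing in every
component. System \eqref{rNS} has a hyperbolic component as well as a reaction
source, and our perturbations need not be integrable.

\begin{rem}
As in the works just cited, the spectral hypotheses are assumptions on the
wave; we do not verify (H1)--(H2), or the direction of bifurcation, for
particular parameter values. In contrast with \cite{BSZ}, we obtain neither a
decay rate nor limits for the phases. Estimate \eqref{mainbd} gives
$|X|+|\Theta|=o(\sqrt t)$.
\end{rem}

\subsection{Notes on the proof}
Two ideas come from \cite{LRTZ}. The first is to remove the neutral modes by
tracking the phase of the wave; here there are two phases. The second concerns
the undifferentiated reaction source. It vanishes ahead of the wave. Behind
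the wave it points in a damped direction that does not affect the conserved
variables, and so behaves like a differentiated source. What remains is
exponentially localized. We implement this by a cross term in the relative
entropy \cite{Da}, and obtain energy bounds whose only uncontrolled term is
the $L^2$ norm of the perturbation on a bounded interval.

To control that term we use \eqref{D} and a contradiction argument of
limiting-absorption type \cite{Ag}. The obstruction is a finite-dimensional
space of bounded periodic solutions, which describe the response of the wave
to constant incoming signals. We show that each of them draws a positive
weighted entropy flux from the far field (Lemma~\ref{flux}). The entropy
inequality in the far field limits the total flux available, and this closes
the estimate. Lemma~\ref{flux} is a linearized, reactive analogue of the
$a$-contraction property of extremal shocks found by Kang and Vasseur
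\cite{KV}; see \cite{KVW} for the use of that property in the $H^1$ stability
of weak steady shocks.

Theorem~\ref{hopf} follows the scheme of Crandall and Rabinowitz \cite{CR}.
Their argument needs a spectral gap, which is absent here. The same flux
inequality replaces it.

\subsection{Plan of the paper}
Section~\ref{s:prelim} records the entropy structure and proves the flux
inequality. Section~\ref{s:energy} contains the energy bounds, and
Section~\ref{s:floquet} the analysis of the Floquet eigenvalue equation. In
Section~\ref{s:local} we derive the local decay bound, and in
Section~\ref{s:nonlin} we prove Theorem~\ref{main}. Theorem~\ref{hopf} is
proved in Section~\ref{s:hopf}.

\section{Preliminaries}\label{s:prelim}

\subsection{Entropy structure}
Write $U=(u,z)$ with $u=(\tau,v,E)$, and let $\bq=(0,0,q)$. The first three
equations of \eqref{rNS} read
\[
u_t+f(u)_x=(b(u)u_x)_x+\bq k\phi(T)z,
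\]
where
\[
f=(-v,p,pv),\qquad b=\operatorname{diag}(0,b_2),\qquad
b_2=\frac1\tau\begin{pmatrix}\mu&0\\(\mu-\kappa)v&\kappa\end{pmatrix}.
\]
Let $A=df$, $\eta=-\log T-\Gamma\log\tau$ and $H=\nabla^2\eta$. Then
$\nabla\eta=T^{-1}(-p,v,-1)$ is a left null vector of $A$. The matrix
$H=\operatorname{diag}(H_1,H_2)$ is positive definite, with the same block
structure as $b$. The matrices $HA$ and $Hb$ are symmetric, and as quadratic
forms
\begin{equation}\label{forms}
Hb=\frac{\mu\,dv^2}{\tau T}+\frac{\kappa\,dT^2}{\tau T^2},\qquad
TH=\frac12\Big(dv+\frac{dp}{a}\Big)^2+\frac12\Big(dv-\frac{dp}{a}\Big)^2
+\frac T\gamma\,d\eta^2 .
\end{equation}
The three linear forms on the right are left eigenvectors of $A$, with
eigenvalues $a$, $-a$ and $0$. By \eqref{strong}, the form $H_+(A_+-s)$ is
negative definite, while $H_-(A_--s)$ has one positive and two negative
directions.

\subsection{Rankine--Hugoniot conditions and the flux inequality}
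The quantity $u+\bq z$ obeys a conservation law. Hence
$\int(\bar u+\bq\bar z)_t\,dx$ equals the difference of the fluxes at the end
states. This is a constant, and it vanishes by periodicity. With
$J=u_--u_+-\bq$, we obtain
\begin{equation}\label{RH}
sJ=f(u_-)-f(u_+),\qquad
\int(\bar u+\bq\bar z)_t\,dx=0,\qquad
\int(\bar u+\bq\bar z)_x\,dx=-J.
\end{equation}

\begin{lem}\label{flux}
There is $\Lambda>0$ such that the Hermitian form
\[
\cI_\infty=w_-^*H_-(A_--s)w_-+\Lambda|W_+|^2,
\qquad w_-\in\C^3,\quad W_+=(w_+,\zeta_+)\in\C^4,
\]
is positive definite on the subspace defined by
\begin{equation}\label{linRH}
(A_+-s)w_+-s\bq\zeta_+-(A_--s)w_-\in\C J.
\end{equation}
\end{lem}

\begin{proof}
It suffices to prove positivity when $W_+=0$, that is,
$J\cdot H_-(A_--s)^{-1}J>0$. Drop the subscript $-$ and put $h=\tau_+-\tau$.
By \eqref{RH},
\begin{equation}\label{RH2}
v-v_+=sh,\qquad p-p_+=s^2h,\qquad T-T_+-q=\tfrac12(p+p_+)h.
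\end{equation}
Since $a_+<a$, we have $h>0$. Set
\[
m=s/a\in(0,1),\qquad \varpi=1-p_+/p\in(0,1),\qquad
y=1-\Gamma\varpi/\gamma>1/\gamma.
\]
On the vector $J$ we have $d\tau=-h$, $dv=sh$ and $dT=p_+h$. Hence
$dp=a^2yh$ and $d\eta=\varpi ph/T$, and \eqref{forms} gives
\[
\frac{T}{sh^2}\,J\cdot H(A-s)^{-1}J
=\frac{2y+y^2+m^2}{1-m^2}-\frac{\Gamma\varpi^2}{\gamma^2m^2}.
\]
The first fraction exceeds $2/\gamma$. Since
$\Gamma(T-T_+)=(s^2\tau-p_+)h$ and $q\ge0$, the last relation in \eqref{RH2}
gives $s^2\tau>\Gamma p/2$, or $m^2>\Gamma/(2\gamma)$. So the second fraction
is less than $2/\gamma$.
\end{proof}

\subsection{Notation}
We write perturbations as $W=(w,\zeta)$, with $w=(w_1,w_2)\in\R\times\R^2$.
The parabolic components are $W_p=(w_2,\zeta)$. The norms of $L^2(\R)$ and
$L^2(I)$ are $\|\cdot\|$ and $\|\cdot\|_I$. We put
\[
\fe=e^{-\theta|x|},\qquad \cY=H^1\times(L^2)^3,\qquad \cZ=H^1\times(H^2)^3,
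\]
and define the dissipation
\[
\cD(W)=\int\big(\langle x\rangle^{-2}|W|^2+|W_x|^2+|W_{p,xx}|^2\big)\,dx
+\int_{x<0}|\zeta|^2\,dx .
\]
The undifferentiated terms of $L$ either decay exponentially or act on $\zeta$
in a left half-line. Therefore
\begin{equation}\label{LD}
\|LW\|^2\le C\cD(W).
\end{equation}

Fix a smooth nondecreasing function $\chi$, equal to $0$ on $(-\infty,1]$ and
to $1$ on $[2,\infty)$, and let $\chi_M(x)=\chi(\log|x|/\log M)$. Then
$\chi_M'$ is supported in $M\le|x|\le M^2$, and
\begin{equation}\label{chi}
|\chi_M'|\le\frac{C}{|x|\log M},\qquad \int_{x\gtrless0}|\chi_M'|\,dx=1 .
\end{equation}
The weighted entropy flux toward the wave is
\[
\cI_M(W)=\int_{x<0}|\chi_M'|\,w^*H_-(A_--s)w\,dx
+\Lambda\int_{x>0}|\chi_M'|\,|W|^2\,dx .
\]

We use the classical local theory for \eqref{rNS} (see \cite{KS,Ch}). An $H^1$
perturbation with $\tau$ and $T$ bounded below generates a unique solution
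with $W\in C_tH^1$ and $W_p\in L^2_tH^2$. It can be continued as long as the
$H^1$ norm stays bounded and $\tau,T$ stay bounded below. The linearized
equations are well posed in the same class. The energy identities below are
justified in this class by mollification in $x$.

\section{Energy bounds}\label{s:energy}

In this section $\bar U$ may be galloping or steady. Given
$\sigma=(\sigma_1,\sigma_2)(t)$ and a source $\cS=(\cS_u,\cS_z)$, we consider
\begin{equation}\label{pert}
W_t=(1+\sigma_2)\big(\cF(\bar U+W)-\cF(\bar U)+\cS\big)+\sigma_1W_x,
\end{equation}
together with the linear equation
\begin{equation}\label{lin}
W_t=LW+\cS.
\end{equation}

\begin{prop}\label{energy}
There are a bounded interval $I$ and a functional
$\cE(t,W)\asymp\|W\|_{H^1}^2$ such that solutions of \eqref{pert} with
$\|W\|_{H^1}+|\sigma|$ small satisfy
\begin{equation}\label{E1}
\dot\cE+c\,\cD\le C\Big(\|W\|_I^2+\|\cS\|_\cY^2+\int|W||\cS|\,dx\Big).
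\end{equation}
For each $\delta>0$ there are constants $C_\delta$ and $M_\delta$ and, for
$M\ge M_\delta$, a functional $0\le\cE_M(t,W)\le C_\delta\|W\|^2$ such that
\begin{equation}\label{E2}
\dot\cE_M+\cI_M\le\delta\,\cD+C_\delta\int\chi_M|W||\cS|\,dx,
\end{equation}
provided $\|W\|_{H^1}+|\sigma|$ is small in terms of $\delta$ and $M$.

Both functionals are periodic in $t$ and smooth near $0\in H^1$. Their
quadratic parts satisfy \eqref{E1}--\eqref{E2} along all solutions of
\eqref{lin}. The constants are locally uniform with respect to the
coefficients, the end states and the bounds on $\bar U$.
\end{prop}

\begin{proof}
Let $U=\bar U+W$ and
$D_t=(1+\sigma_2)^{-1}(\partial_t-\sigma_1\partial_x)-s\partial_x$. This
operator commutes with $\partial_x$, and $D_t\bar U=O(\fe)$. Equation
\eqref{pert} becomes
\begin{equation}\label{pert2}
D_tw+(f(u)-f(\bar u))_x=G_x+\bq\Omega+\cS_u,\qquad
D_t\zeta=\tilde G_x-\Omega+\cS_z .
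\end{equation}
Here $G=b(u)w_x+O(\fe|w|)$ has first component zero,
$\tilde G=\nu\tau^{-2}\zeta_x+O(\fe|w|)$, and
\[
\Omega=k\phi(T)z-k\phi(\bar T)\bar z=k\phi(T)\zeta+O(\fe|W|).
\]
By \eqref{strong} there is $R_1$ such that $\Omega=0$ for $x\ge R_1$ and
$\phi(T)\ge c>0$ for $x\le-R_1$. Let $\psi(x)\in[0,1]$ be a smooth cutoff,
equal to $1$ for $x\le R_1$ and to $0$ for $x\ge R_1+1$. Put
\[
\fg=|W_x|+|W_{p,xx}|+|W_x||W_{p,x}|+\psi|\zeta|+\fe|W|.
\]
Then $\|\fg\|^2\le C\cD$ and $|D_tW|\le C(\fg+|\cS|)$.

\smallskip
\emph{Step 1: the entropy inequality.} Define
\begin{gather*}
\eta(u|\bar u)=\eta(u)-\eta(\bar u)-\nabla\eta(\bar u)\cdot w,\qquad
\Delta=\nabla\eta(u)-\nabla\eta(\bar u),\\
Q=-\nabla\eta(\bar u)\cdot(f(u)-f(\bar u))=(p-\bar p)(v-\bar v)/\bar T,\qquad
g=\bq\cdot\Delta=q(1/\bar T-1/T).
\end{gather*}
We have
$D_t\eta(u|\bar u)=\Delta\cdot D_tw+(\Delta-H(\bar u)w)\cdot D_t\bar u$. By the
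symmetry of $HA$, we also have
$\Delta\cdot(f(u)-f(\bar u))_x=Q_x+O(\fe|w|^2)$. By \eqref{forms} and the block
structure of $H$ and $b$, $\Delta_x\cdot G\ge c|w_{2,x}|^2-C\fe|w|^2$. Thus
\begin{equation}\label{b1}
D_t\eta(u|\bar u)+(Q-\Delta\cdot G)_x+c|w_{2,x}|^2
\le g\Omega+C(\fe|W|^2+|W||\cS|).
\end{equation}
The second equation of \eqref{pert2} gives
\begin{equation}\label{b2}
D_t\zeta^2-(2\zeta\tilde G)_x+c(\zeta_x^2+\psi\zeta^2)
\le C(\fe|W|^2+|W||\cS|).
\end{equation}
The undifferentiated term $g\Omega$ in \eqref{b1} is cancelled by a cross
term. Indeed, $\psi\Omega=\Omega$, $|(\psi g)_x|\le C\fg$ and
$|D_tg|\le C(\fg+|\cS|)$, so that
\begin{equation}\label{b3}
D_t(\psi g\zeta)-(\psi g\tilde G)_x
\le-g\Omega+C\fg\,(|\zeta_x|+\psi|\zeta|+\fe|W|)+C|W||\cS|.
\end{equation}
Given $\delta>0$, add \eqref{b1}, \eqref{b3} and $N$ times \eqref{b2}, with
$N=N(\delta)$ large. For
\[
e=\eta(u|\bar u)+\psi g\zeta+N\zeta^2
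\]
we obtain $c|W|^2\le e\le C_\delta|W|^2$ and
\begin{equation}\label{ent}
D_te+(Q+Q_1)_x+c\big(|W_{p,x}|^2+\psi\zeta^2\big)
\le\delta\fg^2+C_\delta(\fe|W|^2+|W||\cS|).
\end{equation}
Here $c$ does not depend on $\delta$, and
$|Q_1|\le C_\delta|W|(|W_x|+\fe|W|)$.

\smallskip
\emph{Step 2: derivatives.} Following Kanel' \cite{Ka}, put
$\varsigma=\log(\tau/\bar\tau)$, and let $\hat v=v-\bar v$. Then
$w_{1,x}=\tau\varsigma_x+O(\fe|w|)$ and
\[
D_t\varsigma=\frac{v_x}\tau-\frac{\bar v_x}{\bar\tau}+\frac{\cS_1}\tau
+\Big(\frac1\tau-\frac1{\bar\tau}\Big)(D_t\bar\tau-\bar v_x).
\]
The factor $D_t\bar\tau-\bar v_x$ and its $x$-derivative are $O(|\sigma|\fe)$.
Also $(p-\bar p)_x=-p\varsigma_x+O(|w_{2,x}|+\fe|w|)$. The momentum equation
therefore gives $D_t(\mu\varsigma_x-\hat v)=-p\varsigma_x+F_1$, where
\[
\|F_1\|+\|D_t\varsigma\|
\le C\big(\|w_{2,x}\|+|\sigma|\|W_x\|+\|\fe W\|+\|\cS\|_\cY\big).
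\]
For $e_1=\frac\mu2\varsigma_x^2-\varsigma_x\hat v$ it follows that
\begin{equation}\label{d1}
\begin{aligned}
\int D_te_1\,dx
&=\int\big(\varsigma_x(-p\varsigma_x+F_1)+\hat v_xD_t\varsigma\big)\,dx\\
&\le-c\|w_{1,x}\|^2+C\big(\|w_{2,x}\|^2+\|\fe W\|^2+\|\cS\|_\cY^2\big).
\end{aligned}
\end{equation}

Next, $D_tW_p=B_pW_{p,xx}+F_2$, where
$B_p=\operatorname{diag}(b_2(u),\nu\tau^{-2})$ and
\[
|F_2|\le C\big(|W_x|+|W_x||W_{p,x}|+\psi|\zeta|+\fe|W|+|\cS|\big).
\]
Since $B_p$ is triangular with positive diagonal, there is a constant positive
diagonal matrix $\Xi$ such that $\Xi B_p\ge c$ as a quadratic form. Let
$e_2=W_{p,x}\cdot\Xi W_{p,x}$. Using
$\|W_{p,x}\|_{L^\infty}^2\le2\|W_{p,x}\|\|W_{p,xx}\|$, we find
\begin{equation}\label{d2}
\int D_te_2\,dx\le-c\|W_{p,xx}\|^2
+C\big(\|W_x\|^2+\|\psi\zeta\|^2+\|\fe W\|^2+\|\cS\|^2\big).
\end{equation}

\smallskip
\emph{Step 3: proof of \eqref{E1}.} Set
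$\cE=\int(e+\delta_1e_1+\delta_2e_2)\,dx$, choosing first $\delta_1$, then
$\delta_2$, and then $\delta$ small. Then $\cE\asymp\|W\|_{H^1}^2$. Note that
$\frac{d}{dt}\int(\cdot)=(1+\sigma_2)\int D_t(\cdot)$. Combine \eqref{ent},
\eqref{d1} and \eqref{d2} with Hardy's inequality
\[
\int\langle x\rangle^{-2}|W|^2\,dx
\le C\Big(\|W_x\|^2+\int\fe|W|^2\,dx\Big).
\]
This gives \eqref{E1} with $\int\fe|W|^2$ in place of $\|W\|_I^2$. For $I$
large, the part of that integral outside $I$ is absorbed by $\cD$.

\smallskip
\emph{Step 4: proof of \eqref{E2}.} Let $\chi^*$ equal $2\chi_M$ for $x<0$ and
$\Lambda'\chi_M$ for $x>0$, and set $\cE_M=\int\chi^*e\,dx$. With
$\tilde s=s+\sigma_1/(1+\sigma_2)$, inequality \eqref{ent} gives
\[
\frac{\dot\cE_M}{1+\sigma_2}\le\int\chi^*_x\,(Q+Q_1-\tilde se)\,dx
+C\delta\cD+C_\delta\int\chi_M(\fe|W|^2+|W||\cS|)\,dx .
\]
For $x\ge M$ we have $Q-se\le-c|W|^2$, with $c$ independent of $\delta$. We
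take $\Lambda'=\Lambda/c$. For $x\le-M$ we have
\[
Q-se=\tfrac12w\cdot H_-(A_--s)w+O_\delta\big(|W||\zeta|+\fe|W|^2+|W|^3\big).
\]
These two contributions give $-\cI_M$, up to errors. By \eqref{chi},
\[
\int|\chi_M'||W|\big(|W_x|+\mathbf 1_{x<0}|\zeta|+\fe|W|\big)\,dx
+\int\chi_M\fe|W|^2\,dx\le\frac{C}{\log M}\,\cD .
\]
The remaining errors, including $\sigma_2\cI_M$, are bounded by
$C_{\delta,M}(\|W\|_{L^\infty}+|\sigma|)\cD$. Taking $M$ large, then
$\|W\|_{H^1}+|\sigma|$ small, and renaming $\delta$, we obtain \eqref{E2}.

\smallskip
\emph{Step 5: the linear equation.} Once $W_t$ is replaced using
\eqref{pert}, the bounds \eqref{E1}--\eqref{E2} are inequalities between
functionals of $(W,\sigma,\cS)\in H^2\times\R^2\times\cY$ at a fixed time.
Evaluate them at $(hW,0,h\cS)$, divide by $h^2$, and let $h\to0$.
\end{proof}

\begin{cor}
Suppose that $\Re\lambda\ge0$, $W\in\cH$ and
$(\lambda+\partial_t-L)W=\cS\in L^2(\T;\cY)$. Then
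\begin{gather}
\int_\T\big(\Re\lambda\,\|W\|_{H^1}^2+\cD\big)\,dt
\le C\int_\T\Big(\|W\|_I^2+\|\cS\|_\cY^2+\int|W||\cS|\,dx\Big)dt,\label{P1}\\
\int_\T\cI_M\,dt\le\int_\T\Big(\delta\cD+C_\delta\int\chi_M|W||\cS|\,dx\Big)dt,
\qquad M\ge M_\delta.\label{P2}
\end{gather}
\end{cor}

\begin{proof}
By the $L^2$ energy estimate, solutions of \eqref{lin} are unique in
$L^2_tH^1$. Hence $e^{\lambda t}W$ belongs to the class of the local theory.
Apply Proposition~\ref{energy} to its real and imaginary parts, multiply by
$e^{-2t\Re\lambda}$, and integrate over a period.
\end{proof}

\section{The Floquet eigenvalue equation}\label{s:floquet}

Let $\cX$ be the Hilbert space of periodic functions $W$ with
$\int_\T\cD(W)\,dt<\infty$. Its elements need not decay in $x$. By Rellich's
theorem, a sequence that is bounded in $\cX$, and whose time derivatives are
bounded in $L^2_{\rm loc}$, is precompact in $L^2_{\rm loc}(\T\times\R)$.

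\subsection{Behavior at infinity}
The next lemma also holds for a steady wave, regarded as $P$-periodic.

\begin{lem}\label{far}
Let $\lambda\in\Sigma$ and $W\in\cX$. Suppose that
$(\lambda+\partial_t-L)W=\cS$, where $e^{\beta|x|}\cS\in L^2(\T\times\R)$ for
some $\beta>0$.
\begin{enumerate}
\item[(i)] If $\lambda\ne0$, then $W\in\cH$.
\item[(ii)] If $\lambda=0$, there are constants $W_-=(w_-,0)$ and
$W_+=(w_+,\zeta_+)$ such that $W-W_\pm\in L^2(\T\times\R_\pm)$ and
\begin{equation}\label{jump}
(A_+-s)w_+-s\bq\zeta_+-(A_--s)w_-
=\frac1P\int_\T\!\int(\cS_u+\bq\cS_z)\,dx\,dt .
\end{equation}
Moreover, $P^{-1}\int_\T\cI_M(W)\,dt\to\cI_\infty(w_-,W_+)$ as $M\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{LD}, $(\lambda+\partial_t)W\in L^2(\T\times\R)$. Expanding in Fourier
series in $t$ proves (i). For $\lambda=0$ it shows that $W$ differs from its
time average $W^0=(w^0,\zeta^0)$ by an element of $L^2(\T\times\R)$.

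For $x>R_1$ the $\zeta$-equation has no reaction term. Averaging it in time
and integrating in $x$ shows that $s\zeta^0$ equals a constant plus a function
in $L^2(\R_+)$. On $\R_-$ we have $\zeta^0\in L^2$ by the definition of $\cX$.

The reaction term also drops out of the equation for $w+\bq\zeta$, which is
\[
(w+\bq\zeta)_t+\mathcal J_x=\cS_u+\bq\cS_z,\qquad
\mathcal J=(A(\bar u)-s)w-s\bq\zeta+O(|W_x|+\fe|W|).
\]
So the time average of $\mathcal J$ converges exponentially as $x\to\pm\infty$,
and the difference of its limits is the right side of \eqref{jump}. Since the
matrices $A_\pm-s$ are invertible, $w^0-w_\pm\in L^2(\R_\pm)$ for constants
$w_\pm$ satisfying \eqref{jump}. The last assertion follows from \eqref{chi}.
\end{proof}

\subsection{Removal of the neutral modes}
Let $\bar U$ be a galloping detonation, and put $\Phi_1=\bar U_x$ and
$\Phi_2=\bar U_t$. These two functions are linearly independent at each time.
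Otherwise a nontrivial combination of them would vanish at one time, and then
at all times by uniqueness and periodicity. This would make $\bar U$ a
traveling wave, which is periodic in $t$ only if it is stationary, because
$U_+\ne U_-$.

After enlarging $I$, we may therefore choose real periodic $C^2$ functions
$\ell_1,\ell_2$, supported in $I$, such that
$\langle\ell_i(t),\Phi_j(t)\rangle_{L^2}=\delta_{ij}$ for all $t$. Define
\begin{equation}\label{feedback}
\sigma_i=-\langle\ell_i(t),W\rangle,\qquad
\tilde LW=LW+\sigma_1\Phi_1+\sigma_2\Phi_2 .
\end{equation}

\begin{lem}\label{kernel}
Assume \eqref{D}. If $\lambda\in\Sigma\setminus\{0\}$, then
$\lambda+\partial_t-\tilde L$ has no kernel in $\cX$. The kernel $\mathcal K$
of $\partial_t-\tilde L$ in $\cX$ is finite dimensional, and $\cI_\infty$ is
positive definite on $\mathcal K$.
\end{lem}

\begin{proof}
Suppose first that $\lambda\in\Sigma$, $W\in\cH$ and
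$(\lambda+\partial_t-\tilde L)W=0$. Let $\sigma_i^0$ be the mean of $\sigma_i$.
Since $\lambda\in\Sigma$, there are periodic functions $y_i(t)$ with
$\lambda y_i+\dot y_i=\sigma_i-\sigma_i^0$. Then
\[
(\lambda+\partial_t-L)\Big(W-\sum y_i\Phi_i\Big)=\sum\sigma_i^0\Phi_i\in\cN .
\]
By \eqref{D}, $W=\sum\tilde y_i(t)\Phi_i$ with $\tilde y_i$ periodic. Now
$\sigma_i=-\tilde y_i$, and the equation reduces to
$(\lambda+\partial_t+1)\tilde y_i=0$. Hence $W=0$. Together with
Lemma~\ref{far}(i), this proves the first assertion.

If $W\in\mathcal K$, then by \eqref{RH} the right side of \eqref{jump} is
$-\sigma_1^0J$. So the limits $(w_-,W_+)$ satisfy \eqref{linRH}. If they
vanish, then $W\in\cH$, and so $W=0$. Thus $W\mapsto(w_-,W_+)$ embeds
$\mathcal K$ in the subspace of Lemma~\ref{flux}.
\end{proof}

\section{Local decay bounds}\label{s:local}

In this section and the next we assume \eqref{D}. We consider the equations
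\begin{align}
W_t&=(1+\sigma_2)\big(\cF(\bar U+W)-\cF(\bar U)\big)+\sigma_1W_x
+\sigma_1\Phi_1+\sigma_2\Phi_2,\label{mod}\\
W_t&=\tilde LW,\label{modlin}
\end{align}
with $\sigma$ given by \eqref{feedback}. They have the forms \eqref{pert} and
\eqref{lin}, with $|\cS|+|\cS_x|\le C\fe\|W\|_I$. After multiplying $\cE$ by a
constant, \eqref{E1} gives for both equations
\begin{equation}\label{E1'}
\dot\cE+4\cD\le C_1\|W\|_I^2 .
\end{equation}
For \eqref{modlin}, functionals are always understood to be replaced by their
quadratic parts.

By Lemmas \ref{far} and \ref{kernel}, we may fix $K>0$ such that, for all
large $M$,
\begin{equation}\label{K}
K\int_\T\cI_M(W)\,dt>C_1\int_\T\|W\|_I^2\,dt
\qquad\text{for all }W\in\mathcal K\setminus\{0\}.
\end{equation}
Take $\delta=1/(2K)$ in \eqref{E2}. Then fix $M\ge M_\delta$ so large that
\eqref{K} holds, that $I\subset(-M,M)$, and that
$KC_\delta\int\chi_M|W||\cS|\,dx\le\cD/2$. Define
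\[
\cE^*=\cE+K\cE_M,\qquad \cB(W)=\cD(W)+K\cI_M(W)-C_1\|W\|_I^2 .
\]
Then small solutions of \eqref{mod}, and all solutions of \eqref{modlin},
satisfy
\begin{equation}\label{E*}
\dot\cE^*+2\cD+\cB\le0 .
\end{equation}
The form $\cB$ is indefinite. We show that it is nonnegative on average along
solutions, up to errors that involve the equation only on a bounded interval.

\subsection{The periodic estimate}

\begin{prop}\label{LAP}
There is $R\ge M^2$ such that, for all $\lambda\in\Sigma$ and all $W\in\cX$
with $W_t\in L^2_{\rm loc}$,
\[
\int_\T\cB(W)\,dt\ge
-R\int_\T\|(\lambda+\partial_t-\tilde L)W\|_{(-R,R)}^2\,dt .
\]
\end{prop}

\begin{proof}
Suppose that the inequality fails for $R=n$, $\lambda=\lambda_n$ and $W=W_n$,
with $n\to\infty$. Then $W_n$ is not identically zero on
$\T\times(-M^2,M^2)$, since otherwise $\cB(W_n)\ge0$. Normalize its $L^2$ norm
on this set to be $1$.

The terms $\cI_M(W_n)$ and $\|W_n\|_I^2$ now have bounded integrals over $\T$.
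Consequently $W_n$ is bounded in $\cX$, and
$(\lambda_n+\partial_t-\tilde L)W_n\to0$ in $L^2_{\rm loc}$. By \eqref{LD},
$(\lambda_n+\partial_t)W_n$ is bounded in $L^2_{\rm loc}$. In view of the
normalization, $\lambda_n$ is bounded.

Along a subsequence, $\lambda_n\to\lambda\in\Sigma$, and $W_n\to W$ weakly in
$\cX$ and strongly in $L^2_{\rm loc}$. The limit satisfies
\[
W\ne0,\qquad(\lambda+\partial_t-\tilde L)W=0,\qquad\int_\T\cB(W)\,dt\le0 .
\]
By Lemma~\ref{kernel}, $\lambda=0$ and $W\in\mathcal K$. This contradicts
\eqref{K}.
\end{proof}

\subsection{The estimate in time}

\begin{cor}\label{time}
Let $\rho>0$, and let $W(t)$, $t\ge0$, satisfy
$\int_0^\infty e^{-2\rho t}\cD\,dt<\infty$. Then, with $C$ independent of
$\rho$,
\[
\int_0^\infty e^{-2\rho t}\cB(W)\,dt\ge
-C\sup_{0\le t\le1}\|W\|^2
-C\int_0^\infty e^{-2\rho t}\|W_t-\tilde LW\|_{(-R,R)}^2\,dt .
\]
\end{cor}

\begin{proof}
We may assume that the right side is finite. Let $W^\sharp=\min(t,1)W$,
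extended by zero to $t<0$. For $\lambda=\rho+i\xi$ with $|\xi|\le\pi/P$, set
\[
\hat W(\lambda,t)=\sum_{n\in\mathbb Z}e^{-\lambda(t+nP)}W^\sharp(t+nP).
\]
This function is periodic in $t$. The transform commutes with $\tilde L$ and
turns $\partial_t$ into $\lambda+\partial_t$. For any Hermitian form
$\mathcal Q$ that is bounded on the space in which $W^\sharp$ takes values,
Parseval's identity reads
\[
\int_{-\pi/P}^{\pi/P}\int_\T\mathcal Q(\hat W)\,dt\,d\xi
=\frac{2\pi}P\int_\R e^{-2\rho t}\mathcal Q(W^\sharp)\,dt .
\]
Integrating Proposition~\ref{LAP} in $\xi$ therefore gives the estimate for
$W^\sharp$, without the supremum. To return to $W$, use that
$\cB(W)\ge-C\|W\|^2$ on $0\le t\le1$.
\end{proof}

\subsection{Linearized stability}

\begin{lem}\label{growth}
For every $\rho>0$, solutions of \eqref{modlin} with $H^1$ data satisfy
\[
\int^\infty e^{-2\rho t}\big(\|W\|_{H^1}^2+\cD\big)\,dt<\infty .
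\]
\end{lem}

\begin{proof}
Let $\mathcal M$ be the period map of \eqref{modlin} on $H^1$, and let
$e^{\rho_0P}$ be its spectral radius. By \eqref{E1'}, the conclusion holds for
$\rho>\max(\rho_0,0)$. So it suffices to show that $\rho_0\le0$.

Suppose that $\rho_0>0$. For $\rho>\rho_0$, multiply \eqref{E*} by
$e^{-2\rho t}$, integrate, and apply Corollary~\ref{time}. This gives
\[
\rho\int_0^\infty e^{-2\rho t}\|W\|_{H^1}^2\,dt\le C\|W(0)\|_{H^1}^2,
\]
with $C$ independent of $\rho$. Let $\rho\downarrow\rho_0$. Since the flow is
bounded over one period, we obtain
\[
\sum_{n\ge0}e^{-2n\rho_0P}\|\mathcal M^nW_0\|_{H^1}^2\le C\|W_0\|_{H^1}^2
\qquad\text{for all }W_0\in H^1 .
\]
But $\mathcal M$ has an approximate eigenvalue of modulus $e^{\rho_0P}$, and
unit approximate eigenvectors make this sum arbitrarily large. (This last step
is Datko's lemma.)
\end{proof}

\section{Nonlinear stability}\label{s:nonlin}

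\begin{proof}[Proof of Theorem \ref{main}]
Let $\tilde U$ be the local solution. We introduce a new time $t$, in terms of
which the physical time is $t^*(t)$, and set
\[
W(x,t)=\tilde U(x+X(t),t^*(t))-\bar U(x,t),
\]
where
\[
\dot X=\sigma_1,\qquad \dot t^*=1+\sigma_2,\qquad X(0)=t^*(0)=0,
\]
and $\sigma$ is given by \eqref{feedback}. This is a system of ordinary
differential equations for $(X,t^*)$ with a locally Lipschitz right side. The
function $W$ solves \eqref{mod}.

Suppose that $m=\sup_{[0,t_1]}\|W\|_{H^1}$ is small. Comparing \eqref{mod} with
\eqref{modlin}, and using $H^1\subset L^\infty$, we have
\begin{equation}\label{rem}
\|W_t-\tilde LW\|_{(-R,R)}^2\le Cm^2\cD,\qquad 0\le t\le t_1 .
\end{equation}
Extend $W$ to $t>t_1$ as the solution of the linear equation \eqref{modlin}.
By Lemma~\ref{growth}, Corollary~\ref{time} applies to the extended function
for every $\rho>0$. By \eqref{E1'} and Gronwall's inequality,
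$\sup_{[0,1]}\|W\|\le CE_0$.

Multiply \eqref{E*} by $e^{-2\rho t}$ and integrate over $[0,t_1]$ and over
$[t_1,\infty)$. The boundary terms at $t_1$ cancel, up to the difference
between $\cE^*$ and its quadratic part. Hence
\[
\int_0^\infty e^{-2\rho t}(2\cD+\cB)\,dt\le CE_0^2+C\|W(t_1)\|_{H^1}^3 .
\]
By Corollary~\ref{time} and \eqref{rem}, it follows that
\[
(2-Cm^2)\int_0^\infty e^{-2\rho t}\cD\,dt\le CE_0^2+Cm\|W(t_1)\|_{H^1}^2 .
\]
Let $\rho\to0$. Since $\|W\|_I^2\le C\cD$, inequality \eqref{E1'} also gives
$\|W(t_1)\|_{H^1}^2\le CE_0^2+C\int_0^{t_1}\cD\,dt$. For $m$ small we conclude
that
\begin{equation}\label{close}
\|W(t_1)\|_{H^1}^2+\int_0^{t_1}\cD\,dt\le CE_0^2,
\end{equation}
with $C$ independent of $t_1$.

If $E_0$ is small, continuous induction now shows that $W$ is global and that
\eqref{close} holds for all $t_1$. In particular $\frac12\le\dot t^*\le\frac32$,
so $\tilde U$ is global. Regard $X$ and $\Theta=t-t^*$ as functions of $t^*$.
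Their derivatives are bounded by $C\|W\|_I$, and \eqref{mainbd} follows.

Finally, \eqref{mod} gives $\|W_t\|^2\le C\cD$. So $W$ is uniformly continuous
in time with values in $L^2$, and by interpolation with values in $L^\infty$.
Also $\|W\|_{L^\infty}^4\le C\|W\|^2\|W_x\|^2$ is integrable in time. Therefore
$\|W\|_{L^\infty}\to0$, which gives \eqref{mainlim}.
\end{proof}

\section{Hopf bifurcation and exchange of stability}\label{s:hopf}

Throughout this section we assume (H1)--(H2). We use the following form of
Palmer's theorem \cite{Pa}. If a continuous matrix function $\mathbb A(x)$ has
hyperbolic limits $\mathbb A_\pm$, then $d/dx-\mathbb A:H^1\to L^2$ is
Fredholm. Its index is the unstable dimension of $\mathbb A_-$ minus that of
$\mathbb A_+$. A subscript $\beta$ on a function space denotes the weight
$e^{\beta\langle x\rangle}$, with $\beta>0$ small.

\subsection{The steady operator}\label{ss:steady}
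\emph{Nonzero frequencies.} The limiting symbols of $L^0$ are block
triangular. For real $\xi\ne0$, the fluid block $-i\xi(A_\pm-s)-\xi^2b_\pm$
has spectrum in $\Re\lambda<0$, because $Hb\ge0$ and $\ker b$ contains no
eigenvector of $A$. The reaction block is
$i\xi s-\nu\xi^2/\tau_\pm^2-k\phi(T_\pm)$. Since $s\ne0$, the eigenvalue
equation is a first-order system, and its limits are hyperbolic for
$\Re\lambda\ge0$, $\lambda\ne0$. For these $\lambda$ the operator
$\lambda-L^0:H^2\to\cY$ is Fredholm. Its index is zero, since it is invertible
for large real $\lambda$.

By (H1), $ij\omega_0-L^0$ is invertible for integers $|j|\ge2$. If
$(ij\omega_0-L^0)W=F$, then \eqref{P1} and \eqref{LD} give
\[
\cD(W)\le C(\|W\|^2+\|F\|_\cY^2),\qquad
|j|\,\|W\|\le C(\cD(W)^{1/2}+\|F\|).
\]
So the inverses are bounded from $\cY$ to $\cZ$, uniformly in $|j|\ge2$.
Conjugation by $e^{\beta\langle x\rangle}$ changes $L^0$ by an operator
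$\cZ\to\cY$ of norm $O(\beta)$. The same bound therefore holds from
$\cY_\beta$ to $\cZ_\beta$.

For $j=1$ the kernel is spanned by $\varphi$, and the cokernel by an adjoint
eigenfunction $\varphi^*$, normalized by $\langle\varphi^*,\varphi\rangle=1$.
Both decay exponentially, and
\begin{equation}\label{lprime}
\lambda_*'(0)=\langle\varphi^*,(\partial_\eps L^0)\varphi\rangle .
\end{equation}

\smallskip
\emph{Zero frequency.} We claim that $L^0$ maps $H^2_\beta$ onto
\[
\Big\{F\in\cY_\beta:\ \int(F_u+\bq F_z)\,dx=0\Big\}.
\]
For such $F$, the equations for $w+\bq\zeta$ in $L^0W=F$ can be integrated
once, with an exponentially decaying right side. The first of them then
determines $w_1$ algebraically. What remains is an inhomogeneous version of
the linearized profile equation. It is a first-order system in four unknowns:
$w_2$, $\zeta$ and the linearization of $sz+\nu\tau^{-2}z_x$. Its limiting
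matrices are block triangular.

The reaction block has one positive and one negative eigenvalue at $-\infty$,
and one zero and one negative eigenvalue at $+\infty$. The fluid block is the
system $b\xi'=(A-s)\xi$ on the plane $\{((A-s)\xi)_1=0\}$. On this plane $Hb$
is positive definite, so the eigenvalues are real and have the signs of the
form $H(A-s)$ restricted to it. The plane is orthogonal, for that form, to the
negative direction $(1,0,0)$. The signs are therefore $(+,-)$ at $-\infty$ and
$(-,-)$ at $+\infty$.

In the weighted space the zero eigenvalue counts as unstable, and so the index
is $2-1=1$. The kernel is one dimensional by (H1). This proves the claim.

\subsection{Construction of the branch}
We seek solutions $\bar U^\eps+V$ of frequency $\omega$. In the variables
$\hat t=\omega t$ and $\hat x=\omega x/s(\eps)$, they are the
$2\pi$-periodic zeros of
\[
\mathcal G(\eps,\omega,V)=V_{\hat t}-\omega^{-1}\cF^\eps(\bar U^\eps+V).
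\]
We drop the hats, and from now on $\T=\R/2\pi\mathbb Z$. The purpose of
rescaling $x$ is that the first component of $\mathcal G$ becomes
$(\partial_t-\partial_x)V_1-s^{-1}\partial_xV_v$, where $V_v$ is the velocity
component. The hyperbolic operator does not depend on the parameters, and no
derivatives are lost in varying them.

Fix a large integer $n$, and define
\begin{align*}
\mathbb X&=\big\{V\in H^n(\T;\cZ_\beta):\
\big((\partial_t-\partial_x)V_1,\partial_tV_p\big)\in H^n(\T;\cY_\beta)\big\},\\
\mathbb Y&=\Big\{F\in H^n(\T;\cY_\beta):\
\int_\T\!\int(F_u+\bq F_z)\,dx\,dt=0\Big\}.
\end{align*}
If $q$ varies with $\eps$, we use $F_u+\bq F_z$ and $F_z$ as components in the
target, so that $\mathbb Y$ is a fixed space. The space $H^n(\T;H^1)$ is an
algebra, and $H^n(\T;L^2)$ is a module over it. Since $u+\bq z$ is conserved,
$\mathcal G$ is thus a smooth map from a neighborhood of $(0,\omega_0,0)$ in
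$\R^2\times\mathbb X$ into $\mathbb Y$.

Let $V_*=\Re(e^{it}\varphi)$. By Section~\ref{ss:steady} and Fourier series in
$t$, the derivative $\mathcal G_V(0,\omega_0,0)$ has the kernel
\[
\cN_0=\operatorname{span}\{\bar U^0_x,\ \partial_tV_*,\ V_*\}.
\]
Its range has real codimension two, and is defined by the vanishing of the
pairing with $e^{it}\varphi^*$. Choose a closed complement of $\cN_0$ in
$\mathbb X$, and consider, for $Z$ in this complement, the equation
\[
r^{-1}\mathcal G\big(\eps,\omega,r(V_*+Z)\big)=0 .
\]
It extends smoothly to $r=0$, where it is solved by
$(\eps,\omega,Z)=(0,\omega_0,0)$. The critical eigenvalue in the rescaled
variables is $\lambda_*(\eps)/\omega$. Hence the $(\eps,\omega)$-derivative of
the equation, paired with $e^{it}\varphi^*$, is a nonzero multiple of the
derivative of $\lambda_*(\eps)/\omega$. By (H2), the latter is an isomorphism
$\R^2\to\C$. The implicit function theorem gives a smooth branch
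$(\eps(r),\omega(r),Z_r)$. We set $V_r=r(V_*+Z_r)$.

The equations can be solved for $\partial_xV_1$ and $\partial_x^2V_p$, so each
time derivative can be traded for one more space derivative. We now return to
the original variable $x$, keeping the rescaled time. If $n$ is large and
$\beta$ is decreased, then $r\mapsto V_r$ is $C^2$ with values in the space of
functions whose derivatives up to order three are $O(e^{-\beta|x|})$. The
waves $\bar U_r=\bar U^{\eps(r)}+V_r$ are the galloping detonations of
Theorem~\ref{hopf}.

\subsection{The critical Floquet exponent}
Let $\cL_r=\omega(r)\partial_t-(\cF^{\eps(r)})'(\bar U_r)$, and put
\[
\Phi_1=\partial_x\bar U_r,\qquad\Phi_2=r^{-1}\partial_tV_r,\qquad
\Phi_3=\partial_rV_r,\qquad
\Psi=r^{-1}\partial_\eps\big[\cF^\eps(\bar U^\eps+V)\big]
\Big|_{\eps=\eps(r),\,V=V_r}.
\]
Thus $\cN=\operatorname{span}\{\Phi_1,\Phi_2\}$. As $r\to0$, these four
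functions converge in $L^2(\T;\cY_\beta)$ to
\[
\bar U^0_x,\qquad\partial_tV_*,\qquad V_*,\qquad(\partial_\eps L^0)V_*,
\]
respectively. Differentiating $\omega\partial_tV_r=\cF^\eps(\bar U^\eps+V_r)$
in $r$ gives
\begin{equation}\label{CR}
\cL_r\Phi_3=r\eps'(r)\Psi-r\omega'(r)\Phi_2 .
\end{equation}
The bounds \eqref{P1}--\eqref{P2} hold for $\cL_r$, uniformly for small $r$.
Enlarging $I$ if necessary, fix a real bounded linear map
$\Pi:L^2(\T\times I)\to\C^3$ that is injective on $\cN_0$.

\begin{lem}\label{key}
Let $r$ and $\lambda$ be small, with $\Re\lambda\ge0$. Suppose that $Z\in\cH$
and $\alpha\in\C^4$ satisfy
\begin{equation}\label{Zeq}
(\lambda+\cL_r)Z=\alpha_1\Phi_1+\alpha_2\Phi_2+\alpha_3\Phi_3+\alpha_4\Psi,
\qquad\Pi Z=0 .
\end{equation}
If $\alpha_4=0$, then $(Z,\alpha)=0$. If $\alpha_4\ne0$, then
\[
\alpha_3/\alpha_4=-\Re\lambda_*'(0)+o(1)\qquad\text{as }(r,\lambda)\to0 .
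\]
\end{lem}

\begin{proof}
Take any sequence of nonzero solutions with $(r,\lambda)\to0$. By \eqref{P1},
we may normalize them so that $\|Z\|_{L^2(\T\times I)}+|\alpha|=1$, and they
are then bounded in $\cX$. By \eqref{LD}, $Z_t$ is bounded in $L^2_{\rm loc}$.
A subsequence converges, weakly in $\cX$ and strongly in $L^2_{\rm loc}$, to a
nonzero pair $(Z,\alpha)$ such that $\Pi Z=0$ and
\[
(\omega_0\partial_t-L^0)Z=\alpha_1\bar U^0_x+\alpha_2\partial_tV_*
+\alpha_3V_*+\alpha_4(\partial_\eps L^0)V_* .
\]
Pair the Fourier modes $e^{\pm it}$ of this equation with $\varphi^*$ and with
its conjugate. By \eqref{lprime},
\[
i\alpha_2+\alpha_3+\alpha_4\lambda_*'(0)=0,\qquad
-i\alpha_2+\alpha_3+\alpha_4\overline{\lambda_*'(0)}=0 .
\]
Hence $\alpha_3=-\alpha_4\Re\lambda_*'(0)$. Both assertions of the lemma follow
once we show that $\alpha_4\ne0$ for every such limit.

Suppose that $\alpha_4=0$. Then $\alpha_2=\alpha_3=0$. By Lemma~\ref{far}, $Z$
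has limits $(w_-,W_+)$ at infinity, and they satisfy \eqref{jump} with right
side $-\alpha_1J$. Apply \eqref{P2} to the members of the sequence, and pass to
the limit with $M$ fixed. Then let $M\to\infty$, and finally $\delta\to0$.
Since the sources are uniformly exponentially localized, we obtain
$\cI_\infty(w_-,W_+)\le0$.

By Lemma~\ref{flux}, $w_-$ and $W_+$ vanish. So $\alpha_1=0$ and $Z\in\cH$. By
(H1), $Z\in\cN_0$, and $\Pi Z=0$ forces $Z=0$. This contradicts the
normalization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hopf}(i)]
Suppose that \eqref{D} fails along a sequence $r\to0$ with $\eps'(r)>0$. Then
there are $W\in\cH\setminus\cN$ and $\lambda$, with $\Re\lambda\ge0$ and
$|\Im\lambda|\le\omega(r)/2$, such that $(\lambda+\cL_r)W\in\cN$.

We first show that $\lambda\to0$. When $\lambda\ne0$, we may subtract an
element of $\cN$ from $W$ so that $(\lambda+\cL_r)W=0$. By \eqref{P1},
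$\lambda$ is bounded. Suppose that a subsequence tends to $\lambda_0\ne0$.
Normalizing $W$ in $L^2(\T\times I)$ and passing to the limit, we obtain a
nonzero solution in $\cX$ of $(\lambda_0+\omega_0\partial_t-L^0)W=0$. By
Lemma~\ref{far}(i) it lies in $\cH$. So $\lambda_0+ij\omega_0$ is an eigenvalue
of $L^0$ for some integer $j$. Since $|\Im\lambda_0|\le\omega_0/2$, this
contradicts (H1).

For small $r$, the map $\Pi$ is injective on the span of
$\Phi_1,\Phi_2,\Phi_3$. We may therefore write $W=Z+y\Phi_3$ modulo $\cN$, with
$y\in\C$ and $\Pi Z=0$. By \eqref{CR}, $Z$ satisfies \eqref{Zeq} with
\[
\alpha_3=-y\lambda,\qquad\alpha_4=-y\,r\eps'(r).
\]
If $y=0$, then Lemma~\ref{key} gives $Z=0$, and so $W\in\cN$. If $y\ne0$, it
gives
\[
\lambda=-r\eps'(r)\big(\Re\lambda_*'(0)+o(1)\big),
\]
which has negative real part. Either conclusion is a contradiction. Thus
\eqref{D} holds, and Theorem~\ref{main} applies.
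\end{proof}

\begin{proof}[Proof of Theorem \ref{hopf}(ii)]
Consider $\lambda+\cL_r$ as a closed operator in $L^2(\T;\cY)$, with domain
$\{W\in L^2(\T;\cZ):\cL_rW\in L^2(\T;\cY)\}$. For $\lambda>0$, estimate
\eqref{P1} bounds $W$ by $(\lambda+\cL_r)W$ and by the restriction of $W$ to
$\T\times I$. The restriction is a compact map on the domain, so the operator
is semi-Fredholm. For large $\lambda$ it is invertible, since the period map
of the shifted equation is then a contraction. Its index is therefore zero
for all $\lambda>0$.

Fix $\alpha_4=-r\eps'(r)>0$, and view \eqref{Zeq} as a system for
$(Z,\alpha_1,\alpha_2,\alpha_3)$. It has index zero, and by Lemma~\ref{key} it
is injective for small $r$ and small $\lambda>0$. So it has a unique solution,
which is real and continuous in $\lambda$, and
\[
\alpha_3(\lambda)=r\eps'(r)\big(\Re\lambda_*'(0)+o(1)\big).
\]
Put $\lambda_1=-r\eps'(r)\Re\lambda_*'(0)>0$. The function
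$\lambda+\alpha_3(\lambda)$ changes sign on $[\lambda_1/2,2\lambda_1]$, so it
vanishes at some $\lambda=\lambda_1(1+o(1))$.

For this $\lambda$, \eqref{CR} shows that $W=Z+\Phi_3$ satisfies
$(\lambda+\cL_r)W\in\cN$. Also $W\notin\cN$, because $\Pi W=\Pi\Phi_3$.
Subtracting an element of $\cN$ from $W$ gives a nonzero Floquet solution with
exponent $\lambda$.
\end{proof}

\end{document}
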